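# Exact bounds and the dilute-trap limit of spin-blockade magnetoresistance in disordered organic semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The percolation theory of organic magnetoresistance represents spin blockade by an effective density of sites. Here the kinetic equations for a dilute carrier hopping among singly occupied traps are analyzed without that step and without truncating spin correlations. For any network, trap density, hopping rate and spin Hamiltonian, the linear conductance lies between 1/10 and 1 times that of the spinless network. For slow hopping the constant 1/10 becomes 1/4, so the magnetoresistance cannot exceed 300%. Both constants are optimal, and the exponential growth with disorder predicted by percolation theory does not occur. To first order in the trap density, the saturated slow-hopping magnetoresistance is determined up to an explicit additive constant. For strong positional disorder it is twelve times the percolation estimate, and its linewidth grows without bound. The fast-hopping lineshape is a positive sum of Lorentzians.

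## I. Introduction

Many nonmagnetic organic semiconductors change their resistance by about ten percent in fields of order 10 mT [1]. In unipolar samples this magnetoresistance (MR) is attributed to spin blockade [2,3]. A carrier can join an occupied site only if the two spins form a singlet. Hyperfine fields convert triplets into singlets, and an applied field hinders the conversion.

Harmon and Flatté [4,5] built this mechanism into percolation theory. They let the blockade reduce the density of accessible sites and recomputed the critical hopping distance $y_c$, measured in localization lengths. For semiclassical hyperfine fields and slow hopping they found [5]

$$\mathrm{MR}_{\rm sat}=\frac{\eta\,y_c}{27}=\frac{\nu\,y_c}{36},\tag{1}$$

with a linewidth set by the hyperfine field. Here $\nu$ is the fraction of singly occupied sites and $\eta=3\nu/4$. They later added spin-spin couplings [6], identified the blocking sites with deep traps, and extended the calculation to finite $\nu$ [7]. In that extension $\ln(1+\mathrm{MR})$ is proportional to $y_c$ at fixed $\nu$. An exponentially large effect has also been predicted for variable-range hopping [8].

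Shumilin, Kabanov and Dediu [9] pointed out that such percolation rules are not derived from kinetic equations. They, and then Shumilin [10], obtained kinetic equations for the spin correlations and solved them after a cutoff in order and range. To my knowledge, neither approach has given a controlled result for strongly disordered networks.

This article treats the trap model of Ref. [7] with the quantum kinetics of Ref. [10], keeping all spin correlations. The main results are as follows.

1. At any trap density and hopping rate, spin dynamics changes the linear conductance by at most a factor of 10 [Eq. (13)]. For slow hopping the factor is at most 4 [Eq. (15)].
2. To first order in $\nu$, Eq. (1) is replaced by the two-sided bound of Eq. (22). For strong positional disorder it gives $\mathrm{MR}_{\rm sat}\simeq\nu y_c/3$.
3. The slow-hopping linewidth diverges with the disorder strength [Eqs. (24) and (25)].

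The classical tools are the Dirichlet and Thomson principles [11], their nonreversible counterparts [12], and the decomposition of a current into paths [13]. The new ingredient is an operator-valued current that passes through any sequence of spin blockades at bounded cost.

Section II defines the model, and Section III expresses the conductance as a dissipation. Sections IV, V and VI treat fast, arbitrary and slow hopping. Section VII discusses the range of validity.

## II. Model

Consider a finite network between electrodes $L$ and $R$. Some sites are *traps*, each permanently holding one electron. The others are *free*. A mobile carrier may occupy a free site, or it may join a trap to form a singlet bipolaron.

As in Ref. [7], encounters between mobile carriers are neglected. Precisely, the sample holds at most one mobile carrier at a time, which is the leading order in their density. The charge state is $x=0$ (no carrier) or $x=i$ (carrier on site $i$). It has equilibrium probability $p_x$ and unnormalized spin density matrix $\rho_x$.

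Let $W_{ij}$ be the spin-averaged hopping rates, and set $e=k_BT=\hbar=1$. Detailed balance defines bond conductances $g_{ij}=p_iW_{ij}=p_jW_{ji}$, with $p_L=p_R=p_0$. These form the spinless Miller-Abrahams network [14], whose conductance is $G_{\rm MA}$. Positional disorder corresponds to $g_{ij}\propto e^{-2r_{ij}/\ell}$. The $g_{ij}$ are left arbitrary, so energetic disorder and the Hubbard energy are included.

Let $\boldsymbol\sigma$ and $\boldsymbol\sigma_k$ be the Pauli matrices of the carrier and of trap $k$. Their singlet projector is $P_k=|S\rangle\langle S|=(1-\boldsymbol\sigma\cdot\boldsymbol\sigma_k)/4$. Hops between a free site $j$ and a trap $k$ contribute [10,15]

$$\dot\rho_j=-2W_{jk}\{P_k,\rho_j\}+W_{kj}P_k\otimes\rho_k,\qquad
\dot\rho_k=4W_{jk}\langle S|\rho_j|S\rangle-W_{kj}\rho_k.\tag{2}$$

All other hops between sites have spin-independent rates. A hop between free sites carries the spin along. A hop from trap $k$ to trap $l$ leaves on $k$ the spin state that was on $l$.

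An electrode at potential $V$ acts as a free site with density matrix $(1+V)\,\tfrac12\mathbb 1\otimes\rho_0$. Its gains and losses are traced over the carrier spin and assigned to $\rho_0$.

Between hops $\dot\rho_x=-i[H_x,\rho_x]$. In the semiclassical approximation [5,16],

$$H_x=\tfrac12\sum_{i\ \text{singly occupied}}\boldsymbol\omega_i\cdot\boldsymbol\sigma_i,\qquad \boldsymbol\omega_i=\omega_0\hat z+\mathbf b_i .\tag{3}$$

The $\mathbf b_i$ are independent centered Gaussian vectors with variance $b^2$ per component, and $h=\omega_0/b$ is the reduced field. Spin energies are negligible compared with $k_BT$, so $\rho_x\propto\mathbb 1$ in equilibrium. An overbar denotes a disorder average, and $\mathrm{MR}(h)=\overline{G(0)}/\overline{G(h)}-1$.

## III. Calculating the conductance

Write $\rho_x=p_x(1+f_x)/d_x$, where $d_x$ is the dimension of the spin space. Every $f_x$ can be regarded as a Hermitian operator on the common space of the carrier spin and all trap spins. Then $f_0$ acts trivially on $\boldsymbol\sigma$, and for a trap, $f_k$ acts trivially on both $\boldsymbol\sigma$ and $\boldsymbol\sigma_k$.

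For unit bias put $f_L=f_0+1$ and $f_R=f_0$. A family $f$ with these properties is called *admissible*. Below, $\operatorname{tr}$ is normalized so that $\operatorname{tr}1=1$.

In these variables Eq. (2) reads

$$p_j\dot f_j=-2g_{jk}\{P_k,f_j-f_k\},\qquad p_k\dot f_k=g_{jk}\langle S|f_j-f_k|S\rangle .\tag{4}$$

The spin-independent hops give $p_i\dot f_i=-g_{ij}X_{ij}$. Here $X_{ij}=f_i-f_j$, except that between two traps $X_{kl}=f_k-\Pi f_l\Pi$, where $\Pi$ swaps the two trap spins. All hopping terms derive from the dissipation $\mathcal E(f)=\sum_e\mathcal E_e$, a sum over bonds with

$$\mathcal E_e=\begin{cases}4g_e\operatorname{tr}(P_kX_e^2)&\text{if exactly one end of $e$ is a trap, $k$},\\ g_e\operatorname{tr}X_e^2&\text{otherwise}.\end{cases}\tag{5}$$

Let $\mathcal E(f,\phi)$ be the associated symmetric bilinear form. Define $(\phi,\psi)=\sum_xp_x\operatorname{tr}(\phi_x\psi_x)$ and $(Af)_x=i[H_x,f_x]$. The operator $A$ is antisymmetric in this inner product. Multiplying the linearized equations by $\psi_x$ and summing shows that the steady state obeys

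$$\mathcal E(f,\psi)+(\psi,Af)=0\tag{6}$$

for every *homogeneous* $\psi$, meaning a difference of admissible families.

A solution exists. Any null vector $\psi$ of the adjoint problem has $\mathcal E(\psi)=0$ and is therefore orthogonal to the source term.

The current leaving $L$ is $G=\mathcal E(f,\chi)$, where $\chi_L=1$ and all other components of $\chi$ vanish. For any admissible $\phi$, taking $\psi=\phi-\chi$ in Eq. (6) gives

$$G=\mathcal E(f,\phi)+(\phi,Af).\tag{7}$$

The choice $\phi=f$ gives $G=\mathcal E(f)$. If instead $A\phi=0$, then $G=\mathcal E(f,\phi)\le\sqrt{G\,\mathcal E(\phi)}$. Hence

$$G_{\min}\equiv\min_\phi\mathcal E(\phi)\ \le\ G=\mathcal E(f)\ \le\ \min_{A\phi=0}\mathcal E(\phi)\ \le\ G_{\rm MA}.\tag{8}$$

The last step uses scalar $\phi$, for which $\mathcal E$ is the Joule heat of the spinless network. The lower limit $G_{\min}$ is the conductance without spin dynamics.

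## IV. Fast hopping

In this section all $g_{ij}$ are taken positive, as they are for exponential hopping. Define $D$ on homogeneous families by $(\phi,D\psi)=\mathcal E(\phi,\psi)$.

If $\mathcal E(\psi)=0$, the electrode bonds force $\psi_x=\psi_0$ for every $x$. Then $\psi_0$ acts trivially on every spin and is a constant. Thus $D$ is positive definite once the constant is removed.

Let $f^0$ minimize $\mathcal E$, and put $\xi=Af^0$. With $f=f^0+\psi$, Eq. (6) becomes $(D+A)\psi=-\xi$. Also $G=G_{\min}+\mathcal E(\psi)$. Therefore, at any hopping rate,

$$G=G_{\min}+\big(\xi,(D+A)^{-1}\xi\big).\tag{9}$$

The family $f^0$ is invariant under global spin rotations, so the Zeeman term annihilates it. Consequently $\xi=\sum_{i,\alpha}b_i^\alpha\xi_i^\alpha$, where each $\boldsymbol\xi_i$ transforms as a vector.

Fast hopping means that $b$ is small compared with the eigenvalues $\lambda$ of $D$. Only the Zeeman part of $A$ then remains in the resolvent. It commutes with $D$, annihilates $\xi_i^z$, and rotates $\xi_i^{x,y}$ at frequency $\omega_0$.

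Let $\mu_\lambda\ge0$ be the squared norm of the projection of $\xi_i^z$ on the eigenspace $\lambda$, summed over $i$. Averaging over the hyperfine fields gives

$$\overline G=G_{\min}+b^2\sum_\lambda\mu_\lambda\Big[\frac1\lambda+\frac{2\lambda}{\lambda^2+\omega_0^2}\Big]+O(b^4),$$

$$\mathrm{MR}=\frac{2b^2}{G_{\min}}\sum_\lambda\frac{\mu_\lambda}{\lambda}\,\frac{\omega_0^2}{\lambda^2+\omega_0^2}+O(b^4).\tag{10}$$

At this order the MR is nonnegative and monotonic in field for every arrangement of traps. This confirms the form of the fast-hopping result of Ref. [5]. The exact widths, however, are relaxation rates of spin correlations on the whole network, not rates of single hops.

## V. Arbitrary hopping

I now bound $\mathcal E(f)$ from below for every admissible $f$. Take a self-avoiding path from $L$ to $R$ and cut it at each trap. Assign one operator $J$ to all bonds of each resulting segment:

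- $J=1$ if the segment is a single trap-trap bond, or if it runs from $L$ to $R$.
- $J=4P_k$ if it joins trap $k$ to an electrode.
- If it joins traps $k$ and $l$ through free sites,

$$J=8\{P_k,P_l\}=1-\boldsymbol\sigma\cdot\boldsymbol\sigma_k-\boldsymbol\sigma\cdot\boldsymbol\sigma_l+\boldsymbol\sigma_k\cdot\boldsymbol\sigma_l .\tag{11}$$

The potential $f_k$ at the end of a segment acts trivially on $\boldsymbol\sigma$ and $\boldsymbol\sigma_k$. Every nonconstant term of $J$ contains one of these spins, so $\operatorname{tr}(Jf_k)=\operatorname{tr}f_k$. The same holds at an electrode, and a swap does not change a trace.

Each segment therefore contributes the difference of the traces at its ends. Summing along the path,

$$\sum_{e\in\text{path}}\operatorname{tr}(J_eX_e)=\operatorname{tr}f_L-\operatorname{tr}f_R=1 .\tag{12}$$

Each term satisfies $|\operatorname{tr}(J_eX_e)|^2\le\kappa_e\mathcal E_e/g_e$ by the Cauchy-Schwarz inequality, with the following costs $\kappa_e$.

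- On a bond of the second kind in Eq. (5), $\kappa_e=\operatorname{tr}J^2$. This equals $1$, $4$, or $1+3+3+3=10$ for the three choices of $J$.
- On a bond of the first kind with $J=4P_k$, $\kappa_e=1$.
- On a bond of the first kind at trap $l$ with $J$ from Eq. (11), $\operatorname{tr}(JX)=16\operatorname{Re}\operatorname{tr}[(P_kP_l)(P_lX)]$. Since $\operatorname{tr}(P_kP_l)=1/16$, this gives $\kappa_e=4$.

Let $I_e$ be the bond currents of the spinless network at unit total current, so that $\sum_eI_e^2/g_e=1/G_{\rm MA}$. These currents flow downhill in potential and contain no loops. They therefore decompose into self-avoiding paths with nonnegative weights of total 1, and the paths through $e$ have total weight $|I_e|$. Averaging Eq. (12) with these weights gives

$$1\le\sqrt{10}\sum_e|I_e|\sqrt{\mathcal E_e/g_e}\le\sqrt{10\,\mathcal E(f)/G_{\rm MA}} .$$

Together with Eq. (8), this proves

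$$\boxed{\ \tfrac1{10}\,G_{\rm MA}\le G\le G_{\rm MA}.\ }\tag{13}$$

Appendix B shows that $1/10$ is optimal. The proof did not use the form of $H_x$, so exchange, dipolar coupling and unequal $g$-factors are all covered. It also holds sample by sample, for any size and any number of traps.

Thus $\mathrm{MR}\le9$ however large $y_c$ is. The exponential growth found in Ref. [7] does not follow from the kinetics. The effective-density picture fails because it treats the traps as independently open or closed. Equation (11) shows that the carrier can leave one trap in a spin state that gives it access to the next.

## VI. Slow hopping

Slow hopping is the limit $H_x\to\lambda H_x$, $\lambda\to\infty$, in a given sample. By Eq. (6) and $\mathcal E(f)\le G_{\rm MA}$, the vector $Af$ stays bounded. Hence $f$ lies within $O(1/\lambda)$ of an admissible family annihilated by $A$. Equation (8) then gives

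$$G=\min_{A\phi=0}\mathcal E(\phi).\tag{14}$$

Put $\mathbf n_i=\boldsymbol\omega_i/|\boldsymbol\omega_i|$ and $c_{ij}=\mathbf n_i\cdot\mathbf n_j$. The spectra of the $H_x$ are almost surely nondegenerate. The families in Eq. (14) are therefore functions of the trap variables $t_k=\boldsymbol\sigma_k\cdot\mathbf n_k$ and, on a free site $j$, of $s=\boldsymbol\sigma\cdot\mathbf n_j$. This is a finite classical network whose bonds depend continuously on the axes. Saturation corresponds to $\mathbf n_i=\hat z$ for all $i$.

### A. Bounds at any trap density

On a bond between free nodes, $X_e$ now commutes with every $t_k$. In $\operatorname{tr}(JX_e)$ one may then replace $\boldsymbol\sigma_k$ by $\mathbf n_kt_k$ in Eq. (11). This lowers $\operatorname{tr}J^2$ from 10 to $3+c_{kl}^2\le4$. All other costs were already at most 4, so at every field

$$\boxed{\ \tfrac14\,G_{\rm MA}\le G\le G_{\rm MA},\qquad \mathrm{MR}\le3 .\ }\tag{15}$$

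Appendix B shows that an MR of 300% is approached.

A different bound is stronger at moderate fields. Let $u_i=\operatorname{tr}f_i$. For a free site $j$ and a trap $k$, let $v_{jk}=\operatorname{tr}(f_jst_k)$. Put $a_{ij}=1-|c_{ij}|$. The electrodes have $v=0$, and for uniformity they are given fictitious independent axes distributed like the $\mathbf n_i$.

For a bond between free nodes, orthogonality of the operators $1$ and $\sigma^\alpha t_k$ gives

$$\mathcal E_{ij}/g_{ij}\ge(u_i-u_j)^2+\sum_k|v_{ik}\mathbf n_i-v_{jk}\mathbf n_j|^2\ge(u_i-u_j)^2+a_{ij}\sum_k(v_{ik}^2+v_{jk}^2).$$

For a bond from a free site $j$ to a trap $l$,

$$\mathcal E_{jl}/g_{jl}=\operatorname{tr}[(1-c_{jl}st_l)X^2].$$

Split $X$ into its average over all $t_k$ with $k\ne l$ and a remainder. There is no cross term, and the remainder contributes at least $a_{jl}\sum_{k\ne l}v_{jk}^2$.

In the average, the parts even and odd under $(s,t_l)\to(-s,-t_l)$ also decouple. The odd part contributes a nonnegative amount. The even part is $u_j-u_l+v_{jl}st_l$, and it contributes

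$$(u_j-u_l-c_{jl}v_{jl})^2+(1-c_{jl}^2)v_{jl}^2,\qquad 1-c_{jl}^2\ge a_{jl}.$$

Trap-trap and trap-electrode bonds contribute at least $g_e(\Delta u)^2$. With $\gamma_j=\sum_ig_{ij}a_{ij}$, the total is

$$\mathcal E\ge\sum_{j\ \rm free}\ \sum_{k\ \rm trap}\big[g_{jk}(u_j-u_k-c_{jk}v_{jk})^2+\gamma_jv_{jk}^2\big]+\sum_{\text{other bonds}}g_e(\Delta u)^2 .\tag{16}$$

Minimizing over $v_{jk}$ adds a series resistance $c_{jk}^2/\gamma_j\le1/\gamma_j$ to the bond $jk$. Series resistances of this type appear as an approximation in Refs. [9,10]; here they give a rigorous bound. Thomson's principle with the spinless currents yields

$$\frac1G\le\frac1{G_{\rm MA}}+\sum_{j\ \rm free}\ \sum_{k\ \rm trap}\frac{I_{jk}^2}{\gamma_j}.\tag{17}$$

Now let each site be a trap independently with probability $\nu$, with the $g_{ij}$ fixed. Appendix A shows that

$$\overline{\gamma_j^{-1}}\,\sum_iI_{ji}^2\le2(1+h^2)\sum_iI_{ji}^2/g_{ji}.$$

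Summing over $j$ counts each bond at most twice. Using $\overline G\ge1/\overline{G^{-1}}$, one obtains

$$0\le\frac{G_{\rm MA}}{\overline{G(h)}}-1\le4\nu(1-\nu)(1+h^2).\tag{18}$$

The right side also bounds $\mathrm{MR}(h)$. It depends on neither the network nor its size, so the bound survives averaging over site positions.

### B. Saturated magnetoresistance

Let $G_k$ be the conductance when $k$ is the only trap. Then

$$\mathrm{MR}(h)=\nu[\Lambda(h)-\Lambda(0)]+O(\nu^2),\qquad \Lambda(h)=\frac{\sum_k\overline{G_{\rm MA}-G_k(h)}}{\overline{G_{\rm MA}}}.\tag{19}$$

Equation (18) implies $0\le\Lambda(h)\le4(1+h^2)$.

With one trap, $\mathcal E$ is convex and invariant under $(s,t_k)\to(-s,-t_k)$. The minimizer can therefore be taken as $f_j=u_j+v_jst_k$, $f_k=u_k$ and $f_0=0$. This gives

$$\mathcal E=\sum_{ij\not\ni k}g_{ij}\big[(u_i-u_j)^2+|v_i\mathbf n_i-v_j\mathbf n_j|^2\big]+\sum_jg_{jk}\,|(u_j-u_k)\mathbf n_k-v_j\mathbf n_j|^2 .\tag{20}$$

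Projecting every vector on $\mathbf n_k$ cannot increase $\mathcal E$. The projection turns it into the functional for parallel axes, with $v_j$ replaced by $c_{jk}v_j$. Hence $G_k(h)\ge G_k(\infty)$ for every hyperfine configuration. At this order, saturation is the state of highest resistance.

For parallel axes, Eq. (20) separates in the variables $u_j\pm v_j$. Let $G^{(k,\beta)}$ be the spinless conductance with the bonds of $k$ multiplied by $\beta$. The separation gives exactly

$$G_k(\infty)=\tfrac12G^{(k,0)}+\tfrac12G^{(k,2)} .\tag{21}$$

By Dirichlet's principle, $G^{(k,2)}-G_{\rm MA}$ lies between zero and the Joule heat in the bonds of $k$ at unit bias. These heats sum to at most $2G_{\rm MA}$. Define

$$\Delta=\frac{\sum_k\overline{G_{\rm MA}-G^{(k,0)}}}{\overline{G_{\rm MA}}}.$$

Then $\Delta/2-1\le\Lambda(\infty)\le\Delta/2$. Combining this with $0\le\Lambda(0)\le4$ gives

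$$\boxed{\ \max\Big(0,\frac\Delta2-5\Big)\le\lim_{\nu\to0}\frac{\mathrm{MR}_{\rm sat}}{\nu}\le\frac\Delta2 .\ }\tag{22}$$

The number $\Delta$ measures the response of the spinless network to random deletion of sites. For Poisson sites of density $N$, deletion simply lowers the density, so $\Delta=d\ln\overline{G_{\rm MA}}/d\ln N$ exactly.

The only input taken from percolation theory is the standard law $\ln\overline{G_{\rm MA}}\simeq-2y_c$ with $y_c\propto N^{-1/3}$ [17]. It gives $\Delta\simeq2y_c/3$, strictly speaking as an average over any fixed interval of $\ln N$. Therefore, as $y_c\to\infty$,

$$\mathrm{MR}_{\rm sat}\simeq\frac{\nu y_c}{3}=\frac{4\eta y_c}{9}.\tag{23}$$

*The coefficient is twelve times that of Eq. (1).* Reference [5] allows each triplet one conversion attempt. Its success probability is $2/9$ at zero field and $1/6$ at saturation, so the field closes a fraction $\tfrac34(\tfrac29-\tfrac16)=\tfrac1{24}$ of the traps. In the kinetic equations a carrier tries repeatedly, and only fully closed channels contribute at order $y_c$. No channel is closed at zero field, and half of them are closed at saturation.

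*The result does not depend on the rate convention.* Reference [5] gives a singlet the free hopping rate, which amounts to multiplying the trap bonds by $1/4$. Any fixed factor changes only the additive constants in Eq. (22), by the same Dirichlet and Thomson estimates.

*The linear law cannot be exponentiated.* By Eq. (15), it must fail before $\nu y_c$ exceeds about 9.

### C. Magnetoresistance curves

Let $h_{1/2}$ be a field at which the first-order MR reaches half its saturated value. Then $\Lambda(h_{1/2})\ge\Lambda(\infty)/2$. The bounds of Section VI B give

$$1+h_{1/2}^2\ge(\Delta-2)/16 .\tag{24}$$

For Poisson sites, the width in units of the hyperfine field therefore grows at least as $\sqrt{y_c/24}$. Broadening by repeated attempts is known from the two-site model, where it is controlled by a phenomenological branching ratio [2]. Equation (24) establishes it for the network.

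A stronger bound holds when the disorder is carried by site factors, $g_{ij}=g^0_{ij}e^{-\Gamma_i-\Gamma_j}$, as in Bässler's description of off-diagonal disorder [18]. Suppose each site has at most $Z$ bonds and $\overline{G_{\rm MA}}$ is finite. Let the $\Gamma_i$ be independent, with a probability density whose logarithmic derivative is at most $1/\Sigma$ in magnitude, where $\Sigma\ge2$. A two-sided exponential distribution of width $\Sigma$ is an example. Define

$$F(\zeta)=\frac{\sum_k\overline{G_{\rm MA}-G^{(k,e^{-\zeta})}}}{\overline{G_{\rm MA}}},\qquad F_1=F'(0).$$

The derivative $F'(\zeta)$ averages the nonnegative quantities $-\partial G_{\rm MA}/\partial\Gamma_k$ with $\Gamma_k$ shifted by $\zeta$. This shift changes the probability density by a factor between $e^{-\zeta/\Sigma}$ and $e^{\zeta/\Sigma}$. Hence

$$\Delta=F(\infty)\ge F_1\Sigma,\qquad F(\zeta)\le F_1\Sigma\,(e^{\zeta/\Sigma}-1).$$

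The Joule heats used after Eq. (21) sum on average to $F_1\overline{G_{\rm MA}}$. It follows that $\Lambda(\infty)\ge F_1(\Sigma-1)/2$.

At finite field, drop the $v$-dependent terms from the first sum of Eq. (20) and minimize the second sum over the $v_j$. This gives $G_k\ge G^{(k,e^{-\zeta})}$ with $e^{-\zeta}=\min_ja_{jk}$, the minimum being over the neighbors of $k$.

By Eq. (A1), $e^{-\zeta}<x$ has probability at most $Zmx$, where $m=1+h^2$. Integrating this tail gives

$$\Lambda(h)\le F_1\Sigma\Big[\frac{\Sigma}{\Sigma-1}(Zm)^{1/\Sigma}-1\Big].$$

Half saturation therefore requires $(Zm)^{1/\Sigma}\ge\tfrac54(1-\tfrac1\Sigma)(1-\tfrac1{5\Sigma})$. For $\Sigma\ge2$ this implies

$$1+h_{1/2}^2\ge\frac{(5/4)^\Sigma}{5Z}.\tag{25}$$

The linewidth is then exponential in the disorder strength. A line much broader than the hyperfine field is therefore not by itself evidence of fast hopping.

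## VII. Range of validity

The blocking spins must be distinct from the mobile carriers, as they are in Ref. [7]. To see this, suppose all sites have the same energy, with Hubbard energy $U\ge0$ and Miller-Abrahams rates. Each electron of a bipolaron then leaves at the single-carrier rate. Between two singly occupied sites, the two opposite hops have equal rates in every spin state.

The net current operator on each bond is thus $W_{ij}(\hat n_i-\hat n_j)$, where $\hat n_i$ is the occupation. The mean occupations obey closed equations that do not involve spin, so the bulk linear MR vanishes. Reference [9] noted this vanishing for an ordered system with $U=0$.

The bounds assume linear response and dilute mobile carriers. Kersten, Meskers and Bobbert [19] predicted a much larger MR in doped chains by combining spin blockade with mutual blocking of the mobile carriers. There is no conflict: Eq. (13) shows that spin blockade of a single carrier cannot produce such an effect.

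Finally, Eq. (23) is asymptotic, with $\nu\to0$ taken first. The lower bound in Eq. (22) becomes informative only for $\Delta>10$. I have not determined the range of $\nu$ over which the linear law holds. Equations (13), (15) and (18) have no such restrictions.

## VIII. Conclusion

Spin blockade of a dilute carrier changes the linear hopping conductance by a bounded factor, at most 10 in general and at most 4 for slow hopping. Dilute traps have a larger effect than the effective-density theory predicts, but the effect cannot grow exponentially with disorder.

Equation (22) suggests a test that needs no value of the localization length. At large $\Delta$, the saturated MR per unit trap fraction should equal half the logarithmic slope of conductance against site density. Films diluted in an inert host, as proposed in Ref. [5], would allow both quantities to be measured.

## Appendix A: The average of $1/\gamma_j$

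The vector $\boldsymbol\omega_i/b$ is Gaussian with mean $h\hat z$ and unit covariance. Symmetrize its direction under $\mathbf n\to-\mathbf n$. Relative to the uniform distribution, the direction then has density

$$\frac{1}{\sqrt{2\pi}}\int_{-\infty}^\infty r^2e^{-|r\mathbf n-h\hat z|^2/2}\,dr=(1+h^2\cos^2\theta)\,e^{-h^2\sin^2\theta/2}\le m\equiv1+h^2 .$$

For a uniform direction, $a_{ij}$ is uniform on $[0,1]$. Hence, given $\mathbf n_j$, the $a_{ij}$ are independent and satisfy

$$\Pr(a_{ij}<x)\le mx,\qquad \overline{a_{ij}^{-1/2}}\le2\sqrt m .\tag{A1}$$

Let $g_1$ be the largest bond at $j$, and let $g'$ be the sum of the others. If $g'=0$, no current passes through $j$ and the site contributes nothing to Eq. (17).

Otherwise $\gamma_j=g_1a_1+g'a'\ge2\sqrt{g_1g'a_1a'}$, where $a'$ is a weighted mean of the remaining $a_{ij}$. By convexity, $a'$ obeys the moment bound in Eq. (A1). Therefore

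$$\overline{\gamma_j^{-1}}\le2m/\sqrt{g_1g'} .\tag{A2}$$

It remains to show that $\sum_iI_{ji}^2\le\sqrt{g_1g'}\,Q$, where $Q=\sum_iI_{ji}^2/g_{ji}$. This is immediate if $g_1\le g'$.

If $g_1>g'$, let $Q'$ be the part of $Q$ from the weaker bonds. Their squared currents sum to at most $g'Q'$. Kirchhoff's law and the Cauchy-Schwarz inequality give $I_1^2=\vartheta g'Q'$ with $0\le\vartheta\le1$. Thus

$$\frac{\sum_iI_{ji}^2}{Q}\le\frac{g'(1+\vartheta)}{1+\vartheta g'/g_1}\le\frac{2g_1g'}{g_1+g'}\le\sqrt{g_1g'} .$$

Multiplying by Eq. (A2) gives the estimate used in Section VI A.

## Appendix B: A chain that attains the bounds

Consider the chain $L$–$k$–1–2–$l$–$R$, with traps $k$ and $l$. Let $g_{12}=g$ and let the other bonds tend to infinity, so that $G_{\rm MA}\to g$. In both trial families below, $f_0=f_l=0$ and $f_k=1$.

For $H_x=0$, take $f_1=1+Y_{kl}$ and $f_2=-Y_{lk}$, where

$$Y_{kl}=-\tfrac3{20}(3+\boldsymbol\sigma\cdot\boldsymbol\sigma_k)+\tfrac1{20}(\boldsymbol\sigma+\boldsymbol\sigma_k)\cdot\boldsymbol\sigma_l .$$

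Since $P_kY_{kl}=0$, only the middle bond dissipates. There $X_{12}=J/10$, with $J$ given by Eq. (11). Hence $G\le g\operatorname{tr}J^2/100=g/10$, and the constant in Eq. (13) is optimal.

For slow hopping at saturation, let $f_1$ be the indicator of $s\ne t_k$. Let $f_2$ be the indicator that both $s\ne t_k$ and $s=t_l$. Again only the middle bond dissipates. There $X_{12}$ is the indicator of an event of probability $1/4$, so $G(\infty)\le g/4$.

At zero field, $\gamma_1$ and $\gamma_2$ tend to infinity almost surely. Equation (17) then gives $G(0)\to g$. Together with Eq. (15), this shows that $\mathrm{MR}_{\rm sat}\to3$.

## References

1. T. L. Francis, Ö. Mermer, G. Veeraraghavan, and M. Wohlgenannt, New J. Phys. **6**, 185 (2004).
2. P. A. Bobbert, T. D. Nguyen, F. W. A. van Oost, B. Koopmans, and M. Wohlgenannt, Phys. Rev. Lett. **99**, 216801 (2007).
3. A. J. Schellekens, W. Wagemans, S. P. Kersten, P. A. Bobbert, and B. Koopmans, Phys. Rev. B **84**, 075204 (2011).
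4. N. J. Harmon and M. E. Flatté, Phys. Rev. Lett. **108**, 186602 (2012).
5. N. J. Harmon and M. E. Flatté, Phys. Rev. B **85**, 075204 (2012); arXiv:1112.3612.
6. N. J. Harmon and M. E. Flatté, Phys. Rev. B **85**, 245213 (2012).
7. N. J. Harmon and M. E. Flatté, J. Appl. Phys. **116**, 043707 (2014); arXiv:1407.6277.
8. M. Wohlgenannt, arXiv:cond-mat/0609592.
9. A. V. Shumilin, V. V. Kabanov, and V. I. Dediu, Phys. Rev. B **97**, 094201 (2018); arXiv:1802.07921.
10. A. V. Shumilin, Phys. Rev. B **101**, 134201 (2020); arXiv:2001.03404.
11. P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (Mathematical Association of America, 1984).
12. A. Gaudillière and C. Landim, Probab. Theory Relat. Fields **158**, 55 (2014).
13. K. A. Berman and M. H. Konsowa, SIAM J. Discrete Math. **3**, 311 (1990); F. den Hollander and S. Jansen, arXiv:1309.1305.
14. A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960).
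15. R. Haberkorn, Mol. Phys. **32**, 1491 (1976).
16. K. Schulten and P. G. Wolynes, J. Chem. Phys. **68**, 3292 (1978).
17. B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984).
18. H. Bässler, Phys. Status Solidi B **175**, 15 (1993).
19. S. P. Kersten, S. C. J. Meskers, and P. A. Bobbert, Phys. Rev. B **86**, 045210 (2012).
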